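\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mC{{\mathbb C}}
\def\mZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cX{{\mathcal X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{HH}

\begin{document}

\title[A phantom on a surface with $p_g=0$ and $K^2=4$]
{A phantom on a simply connected surface\\ of general type with $p_g=0$ and $K^2=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J29; Secondary 14F08, 14D06}
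\keywords{Phantom category, exceptional collection, smoothing, surface of general type}

\begin{abstract}
For $K^2=2,3,4$ we construct a simply connected surface of general type with
$p_g=0$ which carries a non-full exceptional collection of line bundles of
maximal length, by smoothing the union of a ruled surface and a bielliptic
surface. By the recent proof of Bloch's conjecture, the orthogonal complement
of the collection is a phantom category.
\end{abstract}

\maketitle

\section{Introduction}

The derived category of a rational surface is generated by an exceptional
collection. It was once expected that on any variety an exceptional collection
of the largest length permitted by Hochschild homology is full. B\"ohning, von
Bothmer and Sosna~\cite{BBS} refuted this on the classical Godeaux surface, and
Alexeev and Orlov~\cite{AO} gave further examples on Burniat surfaces. There the
orthogonal complement is still visible through the torsion of the Picard group.
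A nonzero admissible subcategory whose Hochschild homology and Grothendieck
group both vanish is called a \emph{phantom}. Simply connected surfaces with
$p_g=0$ are thus the natural place to look for phantoms.

The first phantoms were found on products of two surfaces~\cite{GO} and on
Barlow surfaces~\cite{BBKS}, which have $K^2=1$. They were followed by phantoms
on Dolgachev surfaces~\cite{CL,KK} and on rational surfaces of Picard number at
least $11$~\cite{Kr,MXY,HLSZ}. Simply connected surfaces of general type with
$p_g=0$ and $K^2=2,3,4$ have been available since the work of Lee and
Park~\cite{LP} and of Park, Park and Shin~\cite{PPS3,PPS4}. It is a standing
question which surfaces of general type with $p_g=0$ have an exceptional
collection of maximal length; see~\cite{LS}. To our knowledge no simply
connected minimal example with $K^2\ge2$ was known, and no phantom was known on
any smooth projective surface of Picard number less than $9$.

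In this paper we give examples for each of $K^2=2,3,4$. Their Picard numbers
are $8$, $7$ and $6$.

Everything rests on a special curve $C$ of genus two. Its Jacobian is isomorphic
to a product $E_1\times E_2$, and it is at once a multisection of a ruled surface
over $E_1$ and a bisection of a bielliptic surface over $E_2$. We glue the two
surfaces along $C$ and smooth the result. Since both components are irregular,
the sections of a line bundle on the union are governed by divisors of small
degree on $C$, and all the vanishing we need can be proved by hand.

Several ideas come from earlier work. As in~\cite{LP,PPS3,PPS4}, we obtain the
smoothing from the vanishing of $H^2(T_X)$ and compute the fundamental group by
killing a normal circle. Cho and Lee~\cite{CL} produced exceptional collections
from a degeneration by semicontinuity. As in~\cite{AO}, our collections are
numerically modelled on collections on del Pezzo surfaces~\cite{KN}. Gluing
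along a surface of genus two is familiar from the construction of small exotic
$4$-manifolds~\cite{AP}. Curves of genus two with two elliptic quotients were
used to build stable Godeaux surfaces in~\cite{FPR}, and Jacobians isomorphic
to products go back to~\cite{HN}. We work over $\mC$ and prove the following.

\begin{theorem}\label{thm-main}
For each $n\in\{2,3,4\}$ there is a simply connected smooth projective surface
$S$ with $K_S$ ample, $p_g=0$ and $K_S^2=n$, and a semiorthogonal decomposition
\[ D^b(S)=\langle \cA, L_1,\dots,L_{12-n}\rangle \]
in which the $L_i$ are line bundles, $\cA\ne0$, $\HH_*(\cA)=0$, and $K_0(\cA)$ is
isomorphic to the group $\CH_0(S)^0$ of zero-cycles of degree zero.
\end{theorem}

Bloch's conjecture, proved in the recent preprint~\cite{OAI}, says that
$\CH_0(S)^0=0$ for every smooth projective complex surface with $p_g=q=0$.

\begin{corollary}\label{cor-main}
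The category $\cA$ is a phantom.
\end{corollary}

\begin{remark}
The preprint~\cite{OAI} is used only to pass from Theorem~\ref{thm-main} to
Corollary~\ref{cor-main}. The collection for $n=4$ is constructed in
\S\ref{sec:main} and those for $n=2,3$ in \S\ref{sec:more}. Their complements
are treated in \S\ref{sec:phantom}.
\end{remark}

\section{Main construction}\label{sec:main}

This section treats $n=4$. We keep the letter $n\in\{2,3,4\}$ in the steps which
will be used again in \S\ref{sec:more}. Line bundles are written additively.

\subsection*{The curve}
Put $\ell=2n-1$, and let $\lambda$ be the modular lambda function.

\begin{lemma}\label{lem:lambda}
The function $\lambda(\ell\tau)-\lambda(\tau)^2$ has a simple zero in the upper
half plane.
\end{lemma}

\begin{proof}
Consider $h=\lambda(\ell\tau)/\lambda(\tau)^2$ on the compact modular curve of
$\Gamma(2)\cap\Gamma_0(\ell)$, which has genus $(\ell-3)/2$. Over each of
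$\lambda=0,1,\infty$ there are two cusps. At these cusps $\lambda(\tau)$ and
$\lambda(\ell\tau)$ take the same value, with multiplicities $(1,\ell)$ and
$(\ell,1)$. Hence $h$ has two zeros and two poles, of orders $\ell-2$ and
$2\ell-1$, and $h-1$ has simple zeros at the two cusps over $1$. So $h-1$ has
$3\ell-5$ other zeros, counted with multiplicity. The form $dh/h$ has four
simple poles, hence $\ell-1$ zeros. If all the other zeros of $h-1$ were
multiple, we would get $3\ell-5\le 2(\ell-1)$. This settles $\ell=5,7$.

For $\ell=3$ the modular curve has a coordinate $z$ with
$\lambda(\tau)=z(2+z)^3/(1+2z)^3$ and $\lambda(3\tau)=z^3(2+z)/(1+2z)$
\cite[Ch.~19, Entry~5]{Be}. The numerator of $h-1$ is
\[ z(1+2z)^5-(2+z)^5=(z^2-1)(32z^4+79z^3+102z^2+79z+32). \]
Its roots are simple, since for $w=z+1/z$ the polynomial $32w^2+79w+38$ has two
distinct roots different from $\pm2$.
\end{proof}

Fix such a zero $\tau$ and put $\mu=\lambda(\tau)$. As $\mu^2=\lambda(\ell\tau)$,
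we have $\mu\ne0,\pm1$. Let $C=C_\mu$ be the curve of genus two
\[ y^2=(x^2-1)(x^2-\mu)(x^2-1-\mu). \]
Let $\iota$ be its hyperelliptic involution and $s(x,y)=(-x,-y)$. The fixed
points of $s$ are the two points $P$ and $Q=\iota P$ at infinity. With $u=x^2$
and $v=xy$, the quotients by $s$ and $\iota s$ are
\begin{align*}
 \alpha_2&:C\to E_2=\{v^2=u(u-1)(u-\mu)(u-1-\mu)\},\\
 \alpha'&:C\to E'=\{y^2=(u-1)(u-\mu)(u-1-\mu)\}.
\end{align*}
Take $u=0$ and $u=\infty$ as their origins, and label the points of order two by
$u=1+\mu,1,\mu$. Let $J=\Pic^0(C)$, with theta divisor $\Theta$. The kernel of
the isogeny $\alpha_2^*+\alpha'^*:E_2\times E'\to J$ is the graph of this
identification of the $2$-torsion, and $\Theta$ pulls back to twice the product
polarization.

With these labels the $\lambda$-invariants of $E'$ and $E_2$ are $\mu$ and
$\mu^2$. So multiplication by $\ell$ from $\mC/\langle1,\tau\rangle$ to
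$\mC/\langle1,\ell\tau\rangle$ is an isogeny $\varphi:E'\to E_2$ of degree $\ell$
which respects the labels. Put
\[ J_1=(\alpha_2^*\varphi+\alpha'^*)(E'),\qquad J_2=\alpha_2^*\Pic^0(E_2). \]
The kernel of $E'\to J_1$ is $E'[2]$, so $\Theta\cdot J_1=(2\ell+2)/4=n$. Also
$\alpha'^*a\in J_2$ only for $a\in E'[2]$, so $J_1\cap J_2=0$. Thus
\begin{equation}\label{eq:product}
 J=J_1\times J_2 .
\end{equation}
The Abel--Jacobi map followed by the dual of $J_1\subset J$ is a map
$\alpha_1:C\to E_1$ of degree $n$ to an elliptic curve, and $\alpha_1^*$ maps
$\Pic^0(E_1)$ isomorphically onto $J_1$.

Let $\rho_i:\Pic(C)\to\Pic(C)/J_i$ be the projections. On $C\subset\Pic^1(C)$ the
map $\rho_1$ has degree $n$. We note two facts:
\begin{gather}
 y\mapsto\rho_1(y)-\rho_1(\gamma y)\ \text{ is not constant on $C$, for }
 \gamma=\iota,s; \label{eq:gamma}\\
 2\rho_1(\alpha_1^*b)=n\rho_1(K_C)\quad\text{for } b\in E_1. \label{eq:fibre}
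\end{gather}
Indeed $(1-\iota)J=J$, and the elliptic curve $(1-s)J=\alpha'^*E'$ is not $J_1$,
since it meets $J_2$ nontrivially. The second fact holds because $\iota$
permutes the fibers of $\alpha_1$.

\subsection*{The bielliptic surface}
We use the following facts from~\cite{Se}. A bielliptic surface whose canonical
bundle has order $4$ has group $\mZ_4$ or $\mZ_4\times\mZ_2$, and its fibration
over $\mP^1$ has multiple fibers of multiplicities $2,4,4$. Its numerical lattice
has a basis $A,B$ with $A^2=B^2=0$ and $A\cdot B=1$, where $4A$ is a fiber over
$\mP^1$. The Albanese fiber has class $B$ for the first group and $2B$ for the
second. For the second group the integral homology is torsion free.

\begin{proposition}\label{prop:Y2}
The curve $C$ lies on a bielliptic surface $Y_2$ such that:
\begin{enumerate}
\item the Albanese map restricts to $\alpha_2$, and $H_1(Y_2,\mZ)$ is torsion
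free;
\item $K_{Y_2}|_C$ is an element of $J_2$ of order $4$;
\item $\NS(Y_2)=\mZ A\oplus\mZ B$, the class of $C$ is $A+B$, and the Albanese
fiber has class $2B$;
\item the class $B$ contains no effective divisor, and the class $A$ contains
exactly two, which cut out $P$ and $Q$ on $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar P,\bar Q\in E_2$ be the images of $P,Q$. With $r=u(u-1-\mu)$ the
equation of $E_2$ is $(2r+\mu+2v)(2r+\mu-2v)=\mu^2$, so $\bar P-\bar Q$ has order
two. Choose $\bar R\ne\bar P$ with $\bar R-\bar Q$ of order two. There is a
function $g$ on $E_2$ with $\operatorname{div}g=2\bar P-2\bar Q$ and
$\operatorname{div}(g-1)=2\bar R-2\bar Q$. On $C$ we get
\[ \operatorname{div}\bigl(g(g-1)^2\bigr)=4\eta,\qquad
   \eta=(P-Q)+\alpha_2^*(\bar R-\bar Q). \]
The fiber of $\alpha_2$ over the origin is canonical, so
$P-Q\sim K_C-2Q\sim\alpha_2^*\delta$ for some $\delta\in\Pic^0(E_2)$. Hence
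$\eta\in J_2$. It has order $4$, because $2\eta\sim\alpha_2^*(\bar P-\bar Q)$.

Let $G\to\mP^1$ be the $\mZ_4$-cover $w^4=g(g-1)^2$, an elliptic curve. Its
normalized pullback to $C$ is the \'etale cover defined by $\eta$, so it is also
the pullback of an \'etale $\mZ_4$-cover $\widetilde E\to E_2$. This gives a map
from $C$ to the bielliptic surface $Y'=(\widetilde E\times G)/\mZ_4$ which
induces $\alpha_2$ and $g$ on the two bases. The pullback of $K_{Y'}$ is
$\pm\eta$.

The reduced fibers $A_0,A_\infty$ of $Y'$ over $g=0,\infty$ are sections of
$Y'\to E_2$, and they pull back to $P$ and $Q$. The line bundle
$A_0-A_\infty-\delta$ has order two on each fiber $G$ and is trivial on $C$. Its
double comes from $E_2$ and is trivial on $C$, so it is trivial. It therefore
defines an \'etale double cover $Y_2\to Y'$, with connected fibers over $E_2$,
to which the map from $C$ lifts.

The surface $Y_2$ is bielliptic. The pullbacks of a point of $E_2$ and of a point
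of $\mP^1$ span $\NS(Y_2)\otimes\mQ$. They have intersection number $8$, and
their degrees on $C$ are $2$ and $4$. So the image cycle of $C$ has square
$2\cdot2\cdot4/8=2$. It is thus reduced of arithmetic genus two, and $C\to Y_2$
is an embedding. The class of $C$ must be $A+B$, so the Albanese fiber has class
$2B$ and the group is $\mZ_4\times\mZ_2$. Finally, an effective divisor of class
$A$ or $B$ is supported on fibers of the corresponding fibration, which
gives~(4).
\end{proof}

\subsection*{The ruled surface}
We use Atiyah's classification of bundles on an elliptic curve~\cite{At} freely.
In particular, a nonzero bundle of degree $\ge0$ acquires a section after some
twist by $\Pic^0$.

Let $V=(\alpha_{1*}\cO_C/\cO_{E_1})^\vee$, a bundle of rank $n-1$ and degree $1$.
Since $\alpha_1^*$ is injective, no twist of $V^\vee$ by $\Pic^0(E_1)$ has a
section. So all nonzero subbundles of $V^\vee$ have negative degree. Hence $V$ is
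stable, and therefore ample.

Now let $n=4$. By~\cite{CE}, $C$ embeds in $\mP(V)$ so that $H=\cO(1)$ restricts
to $K_C$. Moreover there is a subbundle $F\subset\Sym^2V$ of rank two, with
$\det F=\det V$, which cuts out each fiber of $\alpha_1$ as a complete
intersection of two conics. As $\Sym^2V$ is semistable of slope $2/3$, the bundle
$F$ is stable. So for each $b\in E_1$ it has a unique line subbundle with
quotient $\cO(b)$. This subbundle defines a conic bundle
\[ C\subset Y_1=Y_1(b)\subset\mP(V), \]
whose projection to $E_1$ we also call $\alpha_1$.

\begin{lemma}\label{lem:conic}
For $b$ in a dense open set $U\subset E_1$, the surface $Y_1$ is smooth and has
exactly two singular fibers. They are pairs of lines, they do not lie over branch
points of $C\to E_1$, and they move with $b$.
\end{lemma}

\begin{proof}
The surface of lines in the fibers of $F$ is $\Sym^2E_1$. The line subbundles
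above are its sections $\Sigma_b$ of square one, which are the images of the
fibers of a projection of $E_1\times E_1$. Let $R$ be the divisor of singular
conics. It meets a general fiber $f$ in three distinct points, and
$R\cdot\Sigma_b=2\deg V=2$. Hence $R\equiv3\Sigma_b-f$. The class
$2\Sigma_b-f$ is nef and has degree $-1$ on $R-f$, so $R$ contains no fiber and
is reduced. The branch curve of $E_1\times E_1\to\Sym^2E_1$ is an irreducible
$4$-section, so the preimage of $R$ is reduced too. Therefore a general
$\Sigma_b$ meets $R$ in two distinct points, that is, the discriminant of $Y_1$
has two simple zeros. These points move, since each point lies on at most two of
the $\Sigma_b$.
\end{proof}

On $Y_1$ we have $C\sim2H-\alpha_1^*b$, $K_{Y_1}+C\sim H$ and $H^2=2$. Let $N_i$
be the normal bundle of $C$ in $Y_i$, and put $N=N_1+N_2$. Then
\[ N_1=2K_C-\alpha_1^*b,\qquad N_2=K_C\pm\eta . \]
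So $b\mapsto N$ is a bijection onto a coset of $J_1$ in $\Pic^2(C)$. This coset
does not contain $K_C$, because $2N_1\in J_1$ by \eqref{eq:fibre} while
$2\eta\notin J_1$. Hence $H^1(N)=0$, and $|N|$ consists of a single divisor
$p_1+p_2$. There is no nonconstant map $E_1\to C$, so the pairs $(b,p_j)$ form an
irreducible double cover of $E_1$, on which $p_j$ is not constant. We shrink $U$
so that $p_1\ne p_2$.

\subsection*{The smoothing}
Let $X=Y_1\cup_CY_2$ be the normal crossing surface obtained by gluing along $C$.

\begin{proposition}\label{prop:H2}
$H^2(X,T_X)=0$.
\end{proposition}

\begin{proof}
We use the exact sequence
\[ 0\to T_X\to T_{Y_1}(-\log C)\oplus T_{Y_2}(-\log C)\to T_C\to0 . \]
First we show that $H^2(T_{Y_i}(-\log C))=0$. This group is dual to the space of
sections of $\Omega_{Y_i}(\log C)\otimes K_{Y_i}$. For $i=2$ that sheaf is an
extension of $K_{Y_2}|_C$ by $K_{Y_2}\oplus2K_{Y_2}$, so it has no sections. For
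$i=1$, a section maps to a section of
$\omega_{Y_1/E_1}(C)\otimes K_{Y_1}=2K_{Y_1}+C=\alpha_1^*b$. The image vanishes
at the nodes of the two singular fibers, so it is zero. The kernel of this map
of sheaves is $\alpha_1^*\Omega_{E_1}\otimes K_{Y_1}$, which has no sections
either.

It remains to show that the two groups $H^1(T_{Y_i}(-\log C))$ together map onto
$H^1(T_C)$. The period map identifies the deformation space of $C$ with an open
set in the Siegel threefold. Let $\Delta$ be the determinant of the period
vectors of a basis of $H_1(J_1,\mZ)$. The elliptic curve $J_1$ deforms along
$\{\Delta=0\}$, hence so do $\alpha_1$ and the pair $(Y_1,C)$. The pair $(Y_2,C)$
deforms along the family $C_\mu$, since Proposition~\ref{prop:Y2} does not use
the special value of $\mu$. Along that family write $\mu=\lambda(\tau)$ and
$\mu^2=\lambda(\tau')$, with $\tau'$ near $\ell\tau$. In the coordinates of
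$E_2\times E'$, the space $H_1(J_1,\mQ)$ is spanned by $(\ell,1)$ and
$(\tau',\tau)$. So $\Delta$ is a unit times $\ell\tau-\tau'$, which has a simple
zero by Lemma~\ref{lem:lambda}. Thus $\{\Delta=0\}$ is a smooth surface transverse
to the family $C_\mu$, as required.
\end{proof}

We have $\mathcal Ext^1(\Omega_X,\cO_X)=N$ by~\cite{Fr}. As $H^2(T_X)=H^1(N)=0$,
the group $\Ext^2(\Omega_X,\cO_X)$ vanishes and
$\Ext^1(\Omega_X,\cO_X)\to H^0(N)$ is onto. So a section of $N$ with simple zeros
$p_j$ is realized by a deformation of $X$ over a disk. Along $C$ its local
equation is $xy=t$, except at the $p_j$, where it is $xy=tz$. Blowing up the
divisor $Y_1$ gives a smooth threefold $\cX$ with central fiber
\[ X_0=Z\cup_CY_2, \]
where $Z$ is the blow-up of $Y_1$ at the $p_j$. We denote the exceptional curves
by $e_j$, the proper transform of $C$ again by $C$, and the class of a fiber of
$Z\to E_1$ by $f$. Classes on $Y_1$ are pulled back to $Z$. Let $X_t$ be a nearby
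fiber.

By \eqref{eq:product} we have $H^1(\cO_{X_0})=H^2(\cO_{X_0})=0$ and
\[ \Pic(X_0)=\{(D_1;D_2)\in\NS(Z)\times\NS(Y_2)\mid D_1\cdot C=D_2\cdot C\}. \]
Indeed, in two such classes there is exactly one pair of line bundles which agree
on $C$. Hence $p_g(X_t)=q(X_t)=0$. By the exponential sequence, line bundles on
$X_0$ extend to $\cX$ after shrinking the disk. The canonical class is $K=(H;C)$,
so $K^2=H^2+2=n$. The class $\cO_{\cX}(Y_2)=(C;-C)$ is trivial on $X_t$. For a
small rational number $a>0$ the class $K+a(C;-C)=(H+aC;(1-a)C)$ is ample on both
components of $X_0$. Therefore $K_{X_t}$ is ample.

\begin{proposition}\label{prop:pi1}
The fundamental group of $X_t$ is trivial.
\end{proposition}

\begin{proof}
The manifold $X_t$ is obtained by removing tubular neighborhoods of $C$ from $Z$
and $Y_2$ and gluing the boundary circle bundles. A normal circle of $C$ bounds
a disk in $e_1$. By van Kampen's theorem, $\pi_1(X_t)$ is therefore the pushout
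of $\pi_1(Z)\leftarrow\pi_1(C)\to\pi_1(Y_2)$. The second map is onto because $C$
is ample on $Y_2$. So $\pi_1(X_t)$ is a quotient of $\pi_1(Z)=\mZ^2$ and is
abelian. By Proposition~\ref{prop:Y2}(1) it is the cokernel of
$H_1(C)\to H_1(E_1)\oplus H_1(E_2)$, which vanishes by \eqref{eq:product}.
\end{proof}

\subsection*{Line bundles without sections}
Contract one component of each singular fiber of $Y_1$, in such a way that the
resulting $\mP^1$-bundle has even degree. Let $c_1,c_2$ be the contracted curves,
and let $\sigma$ be the pullback of the class of square zero and fiber degree
one. Put $\sigma'=H-\sigma$ and $\varepsilon_i=\sigma-c_i$. Then $\sigma,\sigma'$
is a standard basis of a hyperbolic plane, and $\varepsilon_1,\varepsilon_2$ are
classes of square $-1$ orthogonal to it and to each other. In $\NS(Y_1)$,
\[ H=\sigma+\sigma',\qquad -K_{Y_1}=H-f=\varepsilon_1+\varepsilon_2 . \]
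All four classes have degree one on $f$. Also $C\cdot\sigma=C\cdot\sigma'=1$ and
$C\cdot\varepsilon_i=-1$. The singular fibers are
$(\sigma-\varepsilon_1)+(\sigma'-\varepsilon_2)$ and
$(\sigma-\varepsilon_2)+(\sigma'-\varepsilon_1)$.

Let $T$ be an irreducible finite cover of $U$ over which these classes and the
points $p_j$ are labelled. It parametrizes the surfaces $X_0$. For a class
$D_1\in\NS(Z)$, the restrictions to $C$ of its line bundles form a coset of
$J_1$. We denote this coset by $\rho_1(D_1)$ and regard it as a function on $T$.
We say that $D_1$ \emph{moves} if this function is not constant. The coset
$\rho_2(D_2)$ of a class on $Y_2$ is defined in the same way, and it is constant.
Note that $\rho_2(C)=K_C+J_2=\alpha_2^*\Pic^1(E_2)$. So for $y,y'\in C$,
\begin{equation}\label{eq:pairs}
 \rho_2(y+y')=\rho_2(C)\quad\Longrightarrow\quad y'=\iota y\ \text{ or }\ y'=sy .
\end{equation}

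\begin{lemma}\label{lem:vanish}
Let $D=(D_1;D_2)\in\Pic(X_0)$ with $D_1\cdot f<n$. Then $H^0(X_0,D)=0$ at a
general point of $T$ in each of the following cases.
\begin{enumerate}
\item[(a)] $D_2=B$; or $D_2\in\{0,A\}$, and either $D_1$ moves or
$D_1\cdot f<0$.
\item[(b)] $D=(H;2B)$.
\item[(c)] $D_2\in\{C,C+A,C+B\}$, the class $D_1$ moves, and at a general point
of $T$ no effective divisor $\Gamma$ of class $D_1$ has
$\rho_2(\Gamma|_C)=\rho_2(D_2)$.
\item[(d)] $D=(D'+e_j;C)$ with $D'\cdot e_j=0$, and the function
$\rho_1(D')-\rho_1(\gamma p_j)$ is not constant for either of
$\gamma=\iota,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $D_1-C$ has negative degree on $f$ and is not effective. So a nonzero
section leads to one of two situations:
\begin{enumerate}
\item[(i)] there are effective divisors $\Gamma_i$ of class $D_i$, not containing
$C$, which cut out the same divisor on $C$;
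\item[(ii)] the section vanishes on $Z$, and $D|_{Y_2}-C$ has a section.
\end{enumerate}
The classes $0,A,B$ on $Y_2$ contain finitely many effective divisors, and $B$
contains none. If $D|_{Y_2}$ or $D|_{Y_2}-C$ is the line bundle of one of them,
then $\rho_1(D_1)$ lies in a fixed finite set. This proves (a), where (ii) is
impossible, and (c).

In case (b), (ii) is again impossible. In (i), the common divisor has its class
in $K_C+J_1$ and in $K_C+J_2$, so it is canonical. Then $\Gamma_1\in|K_Z+C|$, and
$\Gamma_1|_C$ is the divisor of a residue, a form which annihilates the tangent
space of $J_1$. The divisor $\Gamma_2$ is the Albanese fiber over the origin. So
$\Gamma_2|_C$ is the divisor of the form $x\,dx/y$, which is anti-invariant
under $s$ and annihilates the tangent space of $J_2$. The two forms cannot be
proportional.

In case (d), the class $D_1$ moves by the assumption for $\gamma=\iota$. An
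effective divisor $\Gamma$ of class $D_1$ contains $e_j$, so $\Gamma|_C=p_j+y$
with $\rho_1(y)=\rho_1(D')$. Now \eqref{eq:pairs} shows that (c) applies.
\end{proof}

\begin{lemma}\label{lem:move}
Let $D\in\{\sigma,\sigma',\varepsilon_1,\varepsilon_2\}$, let
$\gamma\in\{1,\iota,s\}$, and let $c$ be a component of a singular fiber of
$Y_1$. None of the following functions on $T$ is constant:
\[ \text{\rm(1)}\ \rho_1(D);\qquad
   \text{\rm(2)}\ \rho_1(D)-\rho_1(\gamma p_j);\qquad
   \text{\rm(3)}\ \rho_1(c|_C)\ \text{and}\ \rho_2(c|_C). \]
\end{lemma}

\begin{proof}
(1) We show that $\rho_1(D)$ takes a given value over at most six points $b$. Fix
a line bundle $M$ on $C$ in the given coset, and represent $D$ by the line bundle
on $Y_1$ which restricts to $M$. Then $\cE_D=\alpha_{1*}D$ is a locally free
subsheaf of rank two of $\alpha_{1*}M$. The map $Y_1\to\mP(\cE_D)$ contracts one
component of each singular fiber, and each of them meets $C$ twice. So $Y_1$ is
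the blow-up of $\mP(\cE_D)$ at the two singular points of the image of
$\psi:C\to\mP(\cE_D)$. Hence the subsheaf $\cE_D\subset\alpha_{1*}M$ determines
$N_1$, and with it $b$. Explicitly,
\begin{equation}\label{eq:N1}
 2K_C-N_1=\psi^*(\psi_*C+2K_{\mP(\cE_D)}).
\end{equation}

Let $D=\sigma$ or $\sigma'$. Then $\deg M=1$, and both $\cE_D$ and $\alpha_{1*}M$
have degree zero. Every twist of $M$ by $J_1$ has $h^0\le1$, and a general one has
$h^0=0$. So $\alpha_{1*}M=\bigoplus F_{r_i}\otimes\delta_i$, where $F_r$ is the
indecomposable unipotent bundle of rank $r$ and the $\delta_i\in\Pic^0(E_1)$ are
distinct. Its subsheaves of degree zero are the sums
$\bigoplus F_{s_i}\otimes\delta_i$ with $s_i\le r_i$. At most six of them have
rank two.

Let $D=\varepsilon_i$. Then $\deg M=-1$, $\deg\cE_D=-1$ and
$\deg\alpha_{1*}M=-2$. No twist of $M$ by $J_1$ has a section, so all nonzero
subbundles of $\alpha_{1*}M$ have negative degree. In particular $\cE_D$ is
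stable. There is no subbundle of rank three and degree $-1$, since the quotient
$\delta$ would give a section of $K_C+\alpha_1^*\delta-M$, which has degree $-1$.
So $\alpha_{1*}M$ is semistable with two stable factors. There are thus at most
two choices for $\cE_D$, unless $\alpha_{1*}M=\cE\oplus\cE$. In that case the
choices are parametrized by an open subset of $\mP^1$, on which the class
\eqref{eq:N1} is necessarily constant, so they all give the same $b$.

(2) Fix a general value of $\rho_1(\gamma p)$. It is taken at four points
$p\in C$. For each of them there are four points $p'$ with
$\rho_1(p+p')=\rho_1(N)$, which give four different $b$. Each $b$ arises from at
most two points $p$. As $T$ dominates the irreducible curve of pairs $(b,p_j)$,
the function $\rho_1(\gamma p_j)$ takes a general value over at least eight
points $b$. By the count in (1), it does not differ from $\rho_1(D)$ by a
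constant.

(3) The cover $C\to E_1$ has no intermediate double cover, since this would be
\'etale and $\alpha_1^*$ is injective. So its monodromy group is $A_4$ or $S_4$,
and it is transitive on pairs of sheets. By Lemma~\ref{lem:conic}, $c|_C$ is a
pair of points in a moving fiber $y_1+\dots+y_4$. If $\rho_i(c|_C)$ were constant,
then every $\rho_i(y_k+y_l)$ with $k\ne l$ would be locally constant. So would be
every $\rho_i(y_k)$, which is absurd.
\end{proof}

\subsection*{The exceptional collection}
Consider the following pairs, in this order:
\begin{equation}\label{eq:col4}
 (\sigma;0),\ (\sigma';0),\ (-\varepsilon_1;0),\ (-\varepsilon_2;0),\
 (e_1;0),\ (e_2;0),\ (0;-B),\ (0;-A).
\end{equation}
Adding $(0;A)$ to each of them gives line bundles $L_1,\dots,L_8$ on $X_0$, hence
on $X_t$.

\begin{proposition}\label{prop:exc4}
For a suitable numbering of $\varepsilon_1,\varepsilon_2$, a general point of $T$
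and small $t\ne0$, the sequence $L_1,\dots,L_8$ is exceptional on $X_t$.
\end{proposition}

\begin{proof}
Line bundles on $X_t$ are exceptional since $p_g=q=0$. We must show that
$D=L_i-L_j$ has no cohomology for $i<j$. The table lists these differences. Here
$\varepsilon$ and $e$ stand for any $\varepsilon_i$ and $e_j$. In the first five
rows one may also interchange $\sigma$ with $\sigma'$, and $A$ with $B$.
\[
\begin{array}{lc|lc}
 D & & K-D & \\ \hline
 (\sigma+\varepsilon;0) & \text{(a)} & (\sigma'-\varepsilon;C) & \text{(c)}\\
 (\sigma-e;0) & \text{(a)} & (\sigma'+e;C) & \text{(d)}\\
 (\sigma;A) & \text{(a)} & (\sigma';B) & \text{(a)}\\
 (-\varepsilon;A) & \text{(a)} & (H+\varepsilon;B) & \text{(a)}\\
 (e;A) & \text{(a)} & (H-e;B) & \text{(a)}\\
 (\sigma-\sigma';0) & \circ & (2\sigma';C) & \text{(c)}\\
 (\varepsilon_2-\varepsilon_1;0) & \circ & (H+\varepsilon_1-\varepsilon_2;C) & \text{(c)}\\
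 (-\varepsilon-e;0) & \circ & (H+\varepsilon+e;C) & \text{(d)}\\
 (e_1-e_2;0) & \circ & (H-e_1+e_2;C) & \text{(d)}\\
 (0;A-B) & \circ & (H;2B) & \text{(b)}
\end{array}
\]
In every row $D^2-K\cdot D=-2$, so $\chi(D)=0$. By Serre duality it suffices to
show that no entry has a section on $X_t$. The entries marked $\circ$ are
nontrivial and have degree $\le0$ with respect to the ample class $K$. For the
others we use semicontinuity and the indicated case of Lemma~\ref{lem:vanish}.

Let us check the hypotheses. The functions $\rho_1(H)$,
$\rho_1(\varepsilon_1+\varepsilon_2)$ and $\rho_1(p_1+p_2)$ are constant, and
$\sigma+\varepsilon=H-(\sigma'-\varepsilon)$. So Lemma~\ref{lem:move} shows that
$D_1$ moves in all entries marked (a) or (c). The hypothesis of (d) follows from
Lemma~\ref{lem:move}(2), or from \eqref{eq:gamma} when $D'=H-e_1$. It remains to
consider effective divisors $\Gamma$ in the three entries marked (c). These
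divisors are pulled back from $Y_1$.

If $\Gamma$ has class $\sigma'-\varepsilon$, then it is a component of a singular
fiber, and Lemma~\ref{lem:move}(3) applies.

Let $\Gamma$ have class $2\sigma'$. The bundle $\cE=\cE_{\sigma'}$ is semistable
of degree zero, and each of its Jordan--H\"older factors is a line subbundle. The
divisor $\Gamma$ is given by a map $\delta\to\Sym^2\cE$ with
$\delta\in\Pic^0(E_1)$, so $\delta$ is a sum of two such factors, possibly equal.
Hence $\Gamma$ is linearly equivalent to a sum of two effective divisors of class
$\sigma'$. Thus $\Gamma|_C\sim y+y'$ with
$\rho_1(y)=\rho_1(y')=\rho_1(\sigma')$. If $\rho_2(\Gamma|_C)=\rho_2(C)$, then
\eqref{eq:pairs} and \eqref{eq:gamma} leave finitely many choices for $y$. This
is impossible at a general point of $T$, as $\sigma'$ moves.

Finally let $\Gamma$ have class $H+\varepsilon_1-\varepsilon_2$. Let $W_i$ be the
sum of the two curves $\sigma-\varepsilon_i$ and $\sigma'-\varepsilon_i$, and put
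$\cE=\cE_{\varepsilon_1}$. The map $Y_1\to\mP(\cE)$ contracts $W_2$, and $\Gamma$
has the class of $-K_{Y_1}+W_2$, the pullback of $-K_{\mP(\cE)}$. As $\cE$ is
stable of rank two, $\Sym^2\cE\otimes\det\cE^{-1}$ is a sum of line bundles of
order two. So, up to $2$-torsion,
\[ \Gamma|_C\sim N_1+W_2|_C-K_C . \]
It suffices to see that $\rho_2(N_1+W_2|_C)$ is not constant for one of the two
numberings. The function $(W_2-W_1)|_C$ on $T$ is not constant, since its image
under $\rho_1$ is $2\rho_1(\varepsilon_1-\varepsilon_2)$. It takes values in the
kernel of the norm map of $\alpha_1$. The identity component of that kernel meets
$J_1$ nontrivially, so it is not $J_2$, and $\rho_2$ is finite on the kernel.
Hence $\rho_2(N_1+W_1|_C)$ and $\rho_2(N_1+W_2|_C)$ are not both constant.
\end{proof}

\section{More examples}\label{sec:more}

For $n=2,3$ we keep the curve $C$ and the surface $Y_2$ attached to $n$ in
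\S\ref{sec:main}, and we take a $\mP^1$-bundle for $Y_1$.

\subsection*{Construction}
For $n=3$ let $Y_1=\mP(V)$, $H=\cO(1)$ and $\varepsilon=H-f$. By~\cite{CE}, $C$
embeds in $Y_1$ with $K_{Y_1}+C=H$. Its class is $2H+\varepsilon$, where $H^2=1$,
$\varepsilon^2=-1$ and $H\cdot\varepsilon=0$.

For $n=2$ choose $x_0\in C$ with $\rho_1(x_0)\ne\rho_1(P),\rho_1(Q)$. Let
$Y_1=\mP(\alpha_{1*}\cO_C(x_0))$ and $\sigma=\cO(1)$. Then $\sigma^2=0$, and $C$
embeds in $Y_1$ with $\sigma|_C=x_0$. Its class is $2\sigma+f$, and
$H=K_{Y_1}+C$ has class $f$.

In both cases $H^2=n-2$, and $N$ has degree $8-n\ge5$. So $N$ is very ample and
$H^1(N)=0$. The proof of Proposition~\ref{prop:H2} applies, and is easier because
$2K_{Y_1}+C$ has negative degree on $f$. Let $T$ be the variety of ordered tuples
$(p_1,\dots,p_{8-n})$ of points in distinct fibers of $\alpha_1$ with
$\sum p_j\in|N|$. It is irreducible by the uniform position theorem.

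Each point of $T$ gives $X_0$ and $X_t$ as before. The class $H+aC$ is again ample
on $Z$ for small $a>0$; for $n=2$ this is because $C$ is positive on every
component of every fiber of $Z\to E_1$. The proof of Proposition~\ref{prop:pi1} is
unchanged. Thus $X_t$ is simply connected, with $K$ ample, $p_g=0$ and $K^2=n$.

Lemma~\ref{lem:vanish} also holds with the same proof. Any two of the $p_j$ form a
general pair of points of $C$. So case (d) applies whenever $D'$ involves at most
one $e_i$. Moreover,
\begin{equation}\label{eq:mj}
 \rho_i\Bigl(\sum m_jp_j\Bigr)\ \text{is not constant on $T$ unless all $m_j$ are
 equal}\qquad(i=1,2).
\end{equation}
Indeed, if it is constant, then interchanging $p_j$ and $p_k$ gives
$(m_j-m_k)\rho_i(p_j-p_k)=0$ on $T$.

Write $e_I=\sum_{j\in I}e_j$. For $n=3$ take the pairs
\begin{gather*}
 (H-e_4;0),\ (H-e_5;0),\ (H+\varepsilon;0),\ (e_1;0),\ (e_2;0),\ (e_3;0),\\
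 (0;-B),\ (0;-A),\ (e_{123}-H;0),
\end{gather*}
and for $n=2$ the pairs
\begin{gather*}
 (f-e_5;0),\ (f-e_6;0),\ (\sigma;0),\ (e_1;0),\ (e_2;0),\ (e_3;0),\ (e_4;0),\\
 (0;-B),\ (0;-A),\ (e_{1234}-\sigma-f;0).
\end{gather*}
Adding $(0;A)$ to each gives line bundles $L_1,\dots,L_{12-n}$.

\begin{proposition}\label{prop:exc23}
For a general point of $T$ and small $t\ne0$, the sequence $L_1,\dots,L_{12-n}$ is
exceptional on $X_t$.
\end{proposition}

\begin{proof}
We argue as for Proposition~\ref{prop:exc4}. The tables list the unordered pairs
$\{D,K-D\}$, for $D$ a difference $L_k-L_l$ with $k<l$, modulo the class $(C;-C)$.
In the rows marked $\dagger$ one may interchange $A$ and $B$. In all rows
$\chi(D)=0$. For $n=3$ we have $(C;-C)=(2H+\varepsilon-\sum e_j;-C)$ and the list
\[
\begin{array}{lc|lcc}
 (H-e_i-e_j;0) & \text{(a)} & (e_i+e_j;C) & \text{(d)}\\
 (H+\varepsilon-e_j;0) & \text{(a)} & (e_j-\varepsilon;C) & \text{(d)}\\
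 (e_j;A) & \text{(a)} & (H-e_j;B) & \text{(a)} & \dagger\\
 (-\varepsilon;A) & \text{(a)} & (H+\varepsilon;B) & \text{(a)}\\
 (-\varepsilon;B) & \text{(a)} & (H+\varepsilon;A) & *\\
 (e_i-e_j;0) & \circ & (H-e_i+e_j;C) & \text{(d)}\\
 (-\varepsilon-e_j;0) & \circ & (H+\varepsilon+e_j;C) & \text{(d)}\\
 (0;A-B) & \circ & (H;2B) & \text{(b)}\\
 (H-e_{123};-A) & \circ & (e_{123};C+A) & \text{(c)} & \dagger
\end{array}
\]
For $n=2$ we have $(C;-C)=(2\sigma+f-\sum e_j;-C)$. With $m\in\{0,1,2\}$,
$|I|=2m+1$ and $I'$ the complement of $I$, the list is
\[
\begin{array}{lc|lcc}
 (\sigma+mf-e_I;0) & \text{(a)} & (\sigma+(2-m)f-e_{I'};0) & \text{(a)}\\
 (e_j;A) & \text{(a)} & (f-e_j;B) & \text{(a)} & \dagger\\
 (f-\sigma;A) & \text{(a)} & (\sigma;B) & \text{(a)}\\
 (f-\sigma;B) & \text{(a)} & (\sigma;A) & *\\
 (e_i-e_j;0) & \circ & (f-e_i+e_j;C) & \text{(d)}\\
 (f-e_i-e_j;0) & \circ & (e_i+e_j;C) & \text{(d)}\\
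 (f-\sigma-e_j;0) & \circ & (\sigma+e_j;C) & \text{(d)}\\
 (0;A-B) & \circ & (f;2B) & \text{(b)}\\
 (\sigma+f-e_{1234};-A) & \circ & (\sigma+f-e_{56};A) & \text{(a)} & \dagger
\end{array}
\]
The hypotheses of (a) and (c) follow from \eqref{eq:mj}; for (c), note that
$e_1+e_2+e_3$ is the only effective divisor in its class.

A nonzero section on $X_0$ of an entry $(D_1;A)$ marked $*$ would give
$\rho_1(D_1)=\rho_1(P)$ or $\rho_1(Q)$, by Proposition~\ref{prop:Y2}(4). For $n=2$
this is excluded by the choice of $x_0$. For $n=3$ we have
$2\rho_1(H+\varepsilon)=\rho_1(K_C)$ by \eqref{eq:fibre}. Since $K_C\sim P+Q$, we
would get $P-Q\in J_1$. But $P-Q$ is a nonzero element of $J_2$.
\end{proof}

\begin{remark}
1. Since $\Ext^2(\Omega_X,\cO_X)=0$, semicontinuity gives $H^2(T_{X_t})=0$. So
$X_t$ has a smooth deformation space of dimension $10-2n$, and the collection
remains exceptional on all small deformations of $X_t$.

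2. We do not know whether our surfaces are deformation equivalent to those
of~\cite{LP,PPS3,PPS4}, and we make no claim about the derived categories of the
latter.
\end{remark}

\section{Phantoms in $D^b(X_t)$}\label{sec:phantom}

Let $S=X_t$ and $L_1,\dots,L_{12-n}$ be as in Proposition~\ref{prop:exc4} or
Proposition~\ref{prop:exc23}, and let $\cA$ be the right orthogonal complement of
the collection. The next statement completes the proof of
Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-phantom}
We have $\cA\ne0$, $\HH_*(\cA)=0$ and $K_0(\cA)\cong\CH_0(S)^0$.
\end{theorem}

As in~\cite{BBKS,CL,Kr}, we detect $\cA$ by the pseudoheight criterion
of~\cite{Ku}. For two objects $L,L'$, let $e(L,L')$ be the least $k$ with
$\Ext^k(L,L')\ne0$, or $+\infty$ if there is none.

\begin{theorem}[Kuznetsov]
Let $L_1,\dots,L_m$ be an exceptional collection on a smooth projective variety
$S$. Suppose that
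\[ e(L_{a_0},L_{a_1})+\dots+e(L_{a_{k-1}},L_{a_k})
   +e(L_{a_k},L_{a_0}\otimes\omega_S^{-1})-k>-\dim S \]
for all $k\ge0$ and all $a_0<\dots<a_k$. Then the collection is not full.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-phantom}]
The degrees $K\cdot L_i$ are
\[
\begin{array}{ll}
 2,2,1,1,1,1,0,0 & \text{for } n=4,\\
 2,2,2,1,1,1,0,0,0 & \text{for } n=3,\\
 1,1,2,1,1,1,1,0,0,0 & \text{for } n=2.
\end{array}
\]
The $L_i$ are distinct and $K$ is ample. So for $i<j$ we have $e(L_i,L_j)\ge1$,
except possibly when $n=2$ and $j=3$. This exception occurs at most once in a
chain, and $e\ge0$ for any two line bundles. Hence the left-hand side in
Kuznetsov's criterion is at least $-1$, and $\cA\ne0$.

By Noether's formula $b_2(S)=10-n$, so $\HH_*(S)$ has dimension $12-n$. Hochschild
homology is additive in semiorthogonal decompositions, and each $L_i$ contributes
one dimension. Thus $\HH_*(\cA)=0$.

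Finally, the filtration of $K_0(S)$ by codimension of support has quotients $\mZ$,
$\Pic(S)=\mZ^{10-n}$ and $\CH_0(S)$. Hence $K_0(S)/\CH_0(S)^0$ is free of rank
$12-n$, and the Euler form descends to it. The Gram matrix of the $L_i$ is
unitriangular, so their classes form a basis of this quotient. Therefore
$K_0(\cA)$, which is the right orthogonal complement of these classes in $K_0(S)$,
equals $\CH_0(S)^0$.
\end{proof}

\end{document}
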